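\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Conjecture}[theorem]{Conjecture}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\Am}{\mathcal A}

\begin{document}

\title[Borwein-type sign patterns for large moduli]{Borwein-type sign patterns for large moduli: the conjectures of Bressoud and of Ismail, Kim and Stanton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The First Borwein Conjecture is the case $K=3$ of a sign pattern conjecture of Ismail, Kim and Stanton for odd moduli $K$, which in turn is contained in a positivity conjecture of Bressoud. We prove Bressoud's conjecture for all sufficiently large $K$, with no restriction on its other four parameters. We also prove that the conjecture of Ismail, Kim and Stanton has at most finitely many exceptions altogether, and we locate the threshold up to which powers of their product keep the sign pattern asymptotically. The proofs use no computer calculation.
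\end{abstract}

\maketitle

\section{Introduction}

Peter Borwein's observation that the coefficients of
$$P_n(q)=(1-q)(1-q^2)(1-q^4)(1-q^5)\cdots(1-q^{3n-2})(1-q^{3n-1})$$
have the signs $+--+--\cdots$ reached print in 1995, in an article of Andrews~\cite{An}. Within four years it had become the smallest case of two much larger conjectures. In the first, from \cite{IKS}, any odd modulus takes the place of~$3$. We write $(x;q)_n=\prod_{l=0}^{n-1}(1-xq^l)$, and $[q^m]$ for coefficient extraction.

\begin{Conjecture}[\sc Ismail, Kim and Stanton]\label{cjIKS}
Let $K\ge3$ be odd, let $a$ be coprime to $K$ with $1\le a<K/2$, and put
$$R_n(q)=(q^a;q^K)_n\,(q^{K-a};q^K)_n .$$
If $m\equiv aj\pmod K$ with $|j|<K/2$, then $(-1)^j[q^m]R_n(q)\ge0$.
\end{Conjecture}

The second is due to Bressoud~\cite{Br} and implies the first. It concerns the alternating sums of Gaussian polynomials
$$G(N,M;\alpha,\beta,K;q)=\sum_{j\in\Z}(-1)^jq^{Kj((\alpha+\beta)j+\alpha-\beta)/2}\qb{M+N}{N-Kj}_q .$$
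We use the formulation in \cite{Wa1}.

\begin{Conjecture}[\sc Bressoud]\label{cjBr}
Let $K$ be a positive integer, and let $N$, $M$, $\alpha K$, $\beta K$ be non-negative integers with $1\le\alpha+\beta\le2K-1$ {\em(}strict inequalities if $K=2${\em)} and $\beta-K\le N-M\le K-\alpha$. Then $G(N,M;\alpha,\beta,K;q)$ has non-negative coefficients.
\end{Conjecture}

Borwein's original conjecture was proved by Wang~\cite{Wang}. Wang and Krattenthaler~\cite{WK} then developed a saddle point method that gives the same pattern for $P_n$, for $P_n^2$, and for two thirds of the coefficients of $P_n^3$. Recent preprints continue this line. Ma~\cite{Ma} gives computer-assisted proofs of the full cubic conjecture and of the Third Borwein Conjecture, and Jiang~\cite{J3,J5} treats further powers. All these results concern the moduli $3$ and~$5$.

Conjecture~\ref{cjBr} holds for integers $\alpha,\beta$, since $G$ then counts partitions with prescribed hook differences~\cite{ABBBFV}. For fractional parameters, special families have been settled by $q$-series identities \cite{IKS,Wa1,Wa2,BW,Be1,Be2,BD}. As far as we know, there was no $K\ge3$ for which it was known in full, and Conjecture~\ref{cjIKS} was open for every $K\ge5$. In \cite[Sec.~11]{WK} it is suggested that Conjecture~\ref{cjIKS} should be accessible for large~$n$, and it is left open whether asymptotic methods can make progress on Conjecture~\ref{cjBr}.

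We prove the following.
\begin{enumerate}
\item {\it There is an absolute constant $K_0$ such that Bressoud's conjecture is true for all $K\ge K_0$ and all $N,M,\alpha,\beta$} (Theorem~\ref{thBr}).
\item {\it Conjecture~\ref{cjIKS} is true for all $K\ge K_0$ and all $a,n$, and it fails for at most finitely many triples $(K,a,n)$} (Theorem~\ref{thIKS}).
\item {\it If $\delta(K-2a)<K$, then $R_n^\delta$ has the same sign pattern, except possibly for a bounded number of coefficients at either end. If $\delta(K-2a)>K$, the pattern fails for all large $n$} (Theorem~\ref{thPow}).
\end{enumerate}
For $K=3$ the threshold in (3) is $\delta=3$, the exponent of the cubic conjecture. We do not obtain a numerical value for $K_0$, and we do not prove either conjecture in full.

From \cite{Wang,WK} we take the comparison of the first coefficients with an infinite product, and the use of a circle whose radius solves an approximate saddle point equation. The proof of~(3) follows the programme of \cite{WK} closely. The proof of~(1) needs further ideas, because $G$ is not a product and because the estimates must be uniform up to the boundary of the parameter range, where the main term vanishes.

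Section~\ref{seOut} outlines the argument. Section~\ref{seElem} settles the elementary cases, and Sections~\ref{seGauss} and~\ref{seCanc} prepare the analysis. Sections~\ref{seFew} and~\ref{seMany} treat the two asymptotic regimes. The theorems are proved in Section~\ref{seMain}, and Section~\ref{seDisc} discusses what remains open. Two auxiliary results are placed in an appendix.

\section{An outline of the proof}\label{seOut}

Put
\begin{gather*}
L=M+N,\quad p=\alpha+\beta,\quad A=K\alpha,\quad B=K\beta,\quad P=Kp,\\
E=K-N+M,\quad E'=2K-E,\quad \alpha'=E-\alpha,\quad \beta'=E'-\beta .
\end{gather*}
We call $(N,M;\alpha,\beta,K)$ {\it admissible} if $K\ge3$ and the hypotheses of Conjecture~\ref{cjBr} hold. These say that $\alpha,\beta,\alpha',\beta'\ge0$, $\alpha+\beta\ge1$ and $\alpha'+\beta'\ge1$. We have
$$G=\sum_j(-1)^jF_j,\qquad F_j=q^{\nu_j}\qb L{N-Kj},\qquad \nu_j=A\binom{j+1}2+B\binom j2 .$$
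We write $G\succeq0$ if all coefficients of $G$ are non-negative.

\medskip
{\sc A. Minimal counterexamples.} Suppose that Conjecture~\ref{cjBr} fails for infinitely many $K$. For each of them choose a counterexample with $L$ minimal, and an $m$ with $[q^m]G<0$. We shall see that $M,N\ge K$ and $m>L/10$, so the problem is asymptotic as $K\to\infty$.

\medskip
{\sc B. The radius.} We integrate over a circle through the saddle point for $F_0$. On this circle the sizes of the $F_j$ decay at least like $e^{-\kappa j^2/2}$, for a certain parameter~$\kappa$.

\medskip
{\sc C. The boundary.} Where the main term vanishes, we first subtract from $G$ a nearby polynomial that is non-negative by minimality, or we pair $F_j$ with $F_{1-j}$. This extracts the small factor explicitly.

\medskip
{\sc D. Few significant terms.} If $\kappa$ stays away from $0$, the normalised coefficient converges to a theta-like series. Minimality shows that this series is non-negative, and a real-rootedness argument shows that its zeros are simple.

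\medskip
{\sc E. Many significant terms.} If $\kappa\to0$, we convert the sum over $j$ into a contour integral. Its saddle point can degenerate when $\alpha+\beta\to1$, and the hypothesis $\alpha+\beta\ge1$ then keeps the local integral positive.

\medskip
In Sections~\ref{seGauss}--\ref{seMany} all limits are taken along the sequence from Part~A. We pass to subsequences freely, so that every real quantity under discussion has a limit, possibly infinite. The letters $c,C$ denote positive constants which, like those implied by $O$, $\lesssim$ and $\asymp$, do not depend on the member of the sequence.

\section{The elementary cases}\label{seElem}

We suppress $K$ and $q$ where possible. The following identities are immediate from the symmetries and the recurrence of the Gaussian polynomials (see \cite[Sec.~1]{Wa1}):
\begin{align}
G(N,M;\alpha,\beta)&=G(M,N;\beta,\alpha),\label{swap}\\
q^{MN}G(N,M;\alpha,\beta;1/q)&=G(N,M;\alpha',\beta';q),\label{dual}\\
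G(N,M;\alpha,\beta)&=G(N,M-1;\alpha,\beta)+q^MG(N-1,M;\alpha+1,\beta-1).\label{rec}
\end{align}
The first two preserve admissibility and $L$, and they permute $\alpha,\beta,\alpha',\beta'$ transitively.

\begin{lemma}\label{leShort}
If the parameters are admissible and $\min(M,N)<K$, then $G\succeq0$.
\end{lemma}

\begin{proof}
By \eqref{swap} we may take $M\le N$. Then $M<K$ and $N<2K$, so $G=\qb LM-q^A\qb L{M-E}$. By \eqref{dual} it suffices to consider $m\le MN/2$. Gaussian polynomials are symmetric and unimodal by Sylvester's theorem. Moreover $\qb Lk-\qb L{k-1}\succeq0$ for $k\le L/2$, as this is the major index generating function for standard tableaux of shape $(L-k,k)$ \cite[Cor.~7.21.5]{St}. Hence
$$[q^m]\qb LM\ge[q^{m-A}]\qb LM\ge[q^{m-A}]\qb L{M-E}.\qedhere$$
\end{proof}

For $A,B\ge1$ and $P\ge3$, Jacobi's triple product identity gives
\begin{equation}\label{Ginf}
G_\infty:=\frac{\sum_j(-1)^jq^{\nu_j}}{(q;q)_\infty}=\frac{(q^A;q^P)_\infty(q^B;q^P)_\infty(q^P;q^P)_\infty}{(q;q)_\infty}\succeq0 .
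\end{equation}
For $A\ne B$ the numerator cancels against part of the denominator. For $A=B$ the series is the limit of $G(N,N;1,1,A)$ as $N\to\infty$, which is covered by \cite{ABBBFV}.

\begin{lemma}\label{leLow}
If the parameters are admissible, $M,N\ge K$ and $A,B\ge1$, then $[q^m]G\ge0$ for $m\le L/10$.
\end{lemma}

\begin{proof}
Let $M\le N$. Since $P\ge K$, we have $\nu_j\ge K(|j|-1)$. The term $F_j$ agrees with $q^{\nu_j}/(q;q)_\infty$ in all degrees up to $\nu_j+M-K|j|\ge M-K$. If $M\ge2K$, then $M-K\ge L/5$, and \eqref{Ginf} applies.

If $M<2K$, then $m<K/2$. Only $F_0$ and at most one of $F_{\pm1}$ contribute, because $\max(A,B)\ge K/2$. Now $[q^m]F_0$ is the number of partitions of $m$, and $[q^m]F_{\pm1}$ is no larger.
\end{proof}

\begin{lemma}\label{leEdge}
Fix $K$, and suppose that $G\succeq0$ for all admissible parameters with $M+N<L$. Then $G\succeq0$ for all admissible parameters with $M+N=L$ and $\alpha\beta\alpha'\beta'=0$.
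\end{lemma}

\begin{proof}
We may assume $\alpha=0$ and $M,N\ge K$. Then $\beta\ge1$, and $\alpha'=E$ is an integer. If $E=0$, then $F_j=F_{1-j}$ and $G=0$. Otherwise apply \eqref{rec}. Its two terms have the quadruples $(\alpha,\beta,\alpha'-1,\beta'+1)$ and $(\alpha+1,\beta-1,\alpha',\beta')$, so both are admissible.
\end{proof}

Consequently, after applying \eqref{dual} if necessary, the minimal counterexamples of Part~A satisfy
\begin{equation}\label{min}
M,N\ge K,\qquad \alpha,\beta,\alpha',\beta'>0,\qquad L/10<m\le MN/2 .
\end{equation}
In particular $M,N\ge L/3$ and $L\to\infty$. We remain free to apply \eqref{swap}.

\section{The log-derivatives of the Gaussian polynomials}\label{seGauss}

From now on $q=e^{-\tau}$, and $b_k(\tau)=\qb Lk_q$. For real $t\ge0$, the function $-b_N'(t)/b_N(t)$ decreases from $MN/2$ to $0$. It is at most $\sum_{l\ge1}l/(e^{tl}-1)\le\pi^2/(6t^2)$. We define $t\ge0$ and $T$ by
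$$-b_N'(t)/b_N(t)=m,\qquad T=\min(L,1/t).$$
By \eqref{min} we have $T\gtrsim\sqrt L$, so a factor $e^{-cT}$ absorbs any power of $L$. Formulae at $t=0$ are read as limits.

Estimates of the following kind underlie the local limit theorems for Gaussian polynomials; compare \cite{MPP}.

\begin{lemma}\label{leGauss}
{\em(1)} If $\min(k,L-k)\le T/12$, then $b_k(t)\lesssim e^{-cT}b_N(t)$.

{\em(2)} If $\min(k,L-k)\ge T/24$, then $(\log b_k)''(t)\asymp T^3$, and $(\log b_k)'''(\tau)=O(T^4)$ for $|\tau-t|\le1/(4T)$. Moreover
$$|b_k(t-i\theta)|\lesssim b_k(t)\exp\bigl(-c\min(\theta^2T^3,T)\bigr),\qquad|\theta|\le\pi .$$
\end{lemma}

\begin{proof}
Let $k\le L/2$. The ratio $b_{k+1}(t)/b_k(t)=(1-e^{-t(L-k)})/(1-e^{-t(k+1)})$ is at least $1$ for $k<L/2$, and at least $2$ for $k+1\le T/6$. This gives~(1).

For (2), write $b_k=\prod_{l=1}^k(1-q^{L-k+l})/(1-q^l)$. On the disc $|\tau-t|\le1/(2T)$ we have $\log b_k(\tau)-\log b_k(t)=O(T)$. Indeed, if $T=L$, the logarithm of each quotient changes by $O(1)$. If $T=1/t$, then $\log(1-q^l)$ changes by $O(e^{-tl/4})$. Cauchy's estimates give the upper bounds for the derivatives. With the decreasing function $g(x)=(x/2)^2/\sinh^2(x/2)$, we have
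$$(\log b_k)''(t)=t^{-2}\sum_{l=1}^k\bigl(g(tl)-g(t(L-k+l))\bigr).$$
Each $l\le T/24$ contributes at least $t^{-2}(g(tT/24)-g(tT/2))\gtrsim T^2$. This gives the lower bound. Taylor's formula now proves the last assertion for $|\theta|\le c_1/T$, with $c_1$ small.

For larger $\theta$ use $q^{\binom k2}b_k=[z^k]\prod_{l=0}^{L-1}(1+zq^l)$ on the circle
$$|z|=z_0:=e^{tk}\,\frac{1-e^{-t(k+1)}}{1-e^{-t(L-k)}} .$$
At $q=e^{-t}$, $z=z_0$, the terms of the expansion in $z$ are log-concave and the $k$-th equals the next. So the $k$-th is the largest, and the product is at most $L+1$ times that term. Also $z_0e^{-tl}\asymp1$ for $k-T/24\le l<k$. Rotating $z$ by $\chi$ and $q$ by $\theta$ therefore multiplies the modulus of the product by at most
$$\exp\Bigl(-c\sum_{k-T/24\le l<k}\bigl(1-\cos(\chi+l\theta)\bigr)\Bigr).$$
Summing the geometric series shows that this is at most $e^{-c'T}$ for $c_1/T\le|\theta|\le\pi$.
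\end{proof}

We put
$$\sigma^2=(\log b_N)''(t),\qquad \CC=\frac{e^{mt}b_N(t)}{\sqrt{2\pi}\,\sigma}.$$
To compare different terms, let $L_0=(L+1)/2$ and
$$\omega_\tau(z)=\frac{\tau}{e^{\tau z}-1},\qquad \omega=\omega_t(L_0),\qquad f_\tau(y)=\int_{-y}^y\omega_\tau(L_0+z)\,dz .$$
Then
\begin{equation}\label{step}
b_k/b_{k+1}=\exp f_\tau\bigl(k-\tfrac L2+\tfrac12\bigr).
\end{equation}
The Gaussian polynomial in $F_j$ is $b_{L/2+d_j}$, where $d_j=K(j-\frac12)+\frac E2$, and
$$d_j^2-d_0^2=KE\binom{j+1}2+KE'\binom j2\ge\nu_j\ge0 .$$
Hence, if $F_j\not\equiv0$,
\begin{equation}\label{ratio}
\log\frac{F_0}{F_j}=\tau\nu_j+\sum_yf_\tau(y),\qquad y=|d_0|+\tfrac12,\ |d_0|+\tfrac32,\ \dots,\ |d_j|-\tfrac12 .
\end{equation}
Define
$$\Lambda_+=tA+\omega KE,\qquad\Lambda_-=tB+\omega KE',\qquad\kappa=\Lambda_++\Lambda_-=tP+2K^2\omega .$$
Since $\omega_t$ is convex, $f_t(y)\ge2\omega y$. Thus $r_j:=F_j(t)/F_0(t)$ satisfies
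\begin{equation}\label{rj}
r_j\le\exp\Bigl(-\Lambda_+\binom{j+1}2-\Lambda_-\binom j2\Bigr)\le e^{-\kappa|j|(|j|-1)/2}.
\end{equation}
This bound holds for all admissible parameters and all $t\ge0$. If $t\le1/L$, then $\omega\asymp1/L$. So in all cases
\begin{equation}\label{kappa}
\kappa\gtrsim P/T\ge K/T .
\end{equation}
For $\tau=t-i\theta$, $|\theta|\le1/T$ and $1\le z\le L$, we have
\begin{equation}\label{om}
|\omega_\tau(z)|\lesssim\omega_t(z),\qquad|\partial_\tau\omega_\tau(z)|\lesssim z\,\omega_t(z).
\end{equation}
For $tz\le1$ this follows from $|\tau z|\le\sqrt2$. For $tz>1$ it follows from $|\tau|\le2t$ and $|e^{\tau z}-1|\ge e^{tz}-1$.

\begin{lemma}\label{leSlow}
If $r_j$ stays away from $0$, then $F_j(\tau)/F_0(\tau)=r_j+o(1)$ for $\tau=t-i\theta$, $\theta=O(T^{-3/2})$.
\end{lemma}

\begin{proof}
Differentiate \eqref{ratio} and use \eqref{om}. The values $\omega_\tau(z)$ with $z\le4T\log L$ contribute $O(T\log L\cdot\log(1/r_j))$, and the others contribute $O(1)$. Also $\nu_j\lesssim T\log(1/r_j)$ by \eqref{rj}. So the derivative is $O(T\log L)=o(T^{3/2})$.
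\end{proof}

\section{Removing the cancellation at the boundary}\label{seCanc}

We shall use one of three choices of polynomials $H_j$, each with a scale $\mu$.

\medskip
(I) $H_j=F_j$ and $\mu=1$.

\smallskip
(II) If $t\ge1/L$, put $A_0=K\min(\alpha,\beta')\ge1$ and
$$F_j^\sharp=q^{-A_0j}F_j,\qquad H_j=F_j-F_j^\sharp,\qquad\mu=tA_0 .$$
The $F_j^\sharp$ are the terms of $G$ with $(A,B)$ replaced by $(A-A_0,B+A_0)$. These parameters are admissible, and their $\alpha$ or their $\beta'$ vanishes. So $\sum_j(-1)^jF_j^\sharp\succeq0$ by Lemma~\ref{leEdge}.

\smallskip
(III) If $t<1/L$ and $E=o(L)$, put
$$F_j^\sharp=F_{1-j},\qquad H_j=\tfrac12(F_j-F_j^\sharp),\qquad\mu=\log(1/r_1).$$
Here $\sum_j(-1)^jH_j=G$. For $j\ge1$, \eqref{ratio} gives
\begin{equation}\label{Delta}
\Delta_j(\tau):=\log(F_{1-j}/F_j)=(2j-1)A\tau+\sum_yf_\tau(y),
\end{equation}
where the intervals of integration have total length $d_j^2-d_{1-j}^2=(2j-1)KE$. Also $\Delta_{1-j}=-\Delta_j$. Since $A\le KE$, we get $\mu=\Delta_1(t)\asymp KE/L$. If $K=o(L)$, then $\mu\sim\Lambda_+$.

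\medskip
In each case $\mu\gtrsim1/L$, and we reach a contradiction as soon as we show that
\begin{equation}\label{goal}
\sum_j(-1)^j[q^m]H_j>0,\qquad\text{where}\quad[q^m]H_j=\frac1{2\pi}\int_{-\pi}^\pi H_j(t-i\theta)e^{m(t-i\theta)}\,d\theta .
\end{equation}
Only $O(L)$ of the $H_j$ are non-zero. Let $\hat r_j=r_j$ in case (I), and $\hat r_j=r_j+F_j^\sharp(t)/F_0(t)$ otherwise. By \eqref{rj},
\begin{equation}\label{rhat}
\hat r_j\le2\exp\bigl(-\tfrac\kappa2\max(|j|-2,0)^2\bigr).
\end{equation}

\begin{lemma}\label{leDom}
For $|\theta|\le\pi$,
$$|H_j(t-i\theta)|\lesssim b_N(t)\,\mu\,(1+|j|)\bigl(\hat r_je^{-c\theta^2T^3}+e^{-cT}\bigr).$$
Consequently $|[q^m]H_j|\lesssim\CC\mu(1+|j|)(\hat r_j+e^{-cT})$.
\end{lemma}

\begin{proof}
Suppose that $|\theta|>1/T$, or that a Gaussian polynomial $b_k$ in $H_j$ has $\min(k,L-k)<T/24$. Then $F_j$ and $F_j^\sharp$ are $O(e^{-cT}b_N(t))$ by Lemma~\ref{leGauss}. In case (III) this uses $\bigl||d_j|-|d_{1-j}|\bigr|\le E=o(T)$.

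Otherwise $\log(F_j^\sharp/F_j)=O(\mu(1+|j|))$. This is clear in case (II), and it follows from \eqref{om} and \eqref{Delta} in case (III). Now use $|e^x-e^y|\le|x-y|\max(|e^x|,|e^y|)$ and Lemma~\ref{leGauss}(2).
\end{proof}

\section{Few significant terms}\label{seFew}

In this section $\lim\kappa>0$. Put $s_j=\lim r_j$ and
$$\Phi(x)=\sum_j(-1)^js_je^{-jx}.$$
This is an entire function, by \eqref{rj}.

\begin{lemma}\label{lePhi}
After applying \eqref{swap} if necessary, one of the following holds.
\begin{enumerate}
\item $\Phi(0)>0$.
\item $\Phi(0)=0$, $\Phi'(0)>0$ and $tA\to0$. If $t<1/L$, then also $r_1\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\kappa\to\infty$. By \eqref{rj}, $s_j=0$ for $|j|\ge2$, and $s_1s_{-1}=0$. We may assume $\Phi(x)=1-s_1e^{-x}$. If $s_1=1$, then $tA\le\Lambda_+\to0$, and (2) holds. Otherwise (1) holds.

Now let $\kappa$ be bounded. Then $K=o(L)$. For otherwise $tL\lesssim Kt\le\kappa$ would be bounded, which gives $\omega\gtrsim1/L$ and $\kappa\gtrsim K$. Put $h=\lim Kt$, $u=\lim K^2\omega$, $\varepsilon=\lim E/K$ and $x_j=j+(\varepsilon-1)/2$. We have $\omega_t(L_0+Kx)/\omega\to e^{-hx}$ locally uniformly in $x$. So \eqref{ratio} yields
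\begin{equation}\label{sj}
\log(1/s_j)=\lim t\nu_j+2u\,\frac{\cosh hx_j-\cosh hx_0}{h^2},
\end{equation}
where the last term is $u(x_j^2-x_0^2)$ if $h=0$.

\smallskip
{\it Case $h=0$.} Denote limits by the same letters. The first inequality in \eqref{rj} becomes an equality, and the triple product identity gives
$$\Phi(x)=(e^{-\Lambda_+-x};e^{-\kappa})_\infty\,(e^{-\Lambda_-+x};e^{-\kappa})_\infty\,(e^{-\kappa};e^{-\kappa})_\infty .$$
We may assume $\Lambda_+\le\Lambda_-$. Then (1) holds if $\Lambda_+>0$, and (2) holds if $\Lambda_+=0$.

\smallskip
{\it Case $h>0$.} Here $tL\to\infty$, and $p\le\kappa/(Kt)$ is bounded. By \eqref{sj} and Lemma~\ref{leMesh}, the real zeros of $\Phi$ are simple.

Choose an integer $E_1\in[p,2K-p]$ with $|E_1-E|\le p+1$. Then choose $N_1,M_1$ with $N_1-M_1=K-E_1$ and $N_1+M_1\in\{L-1,L-2\}$. For every $\alpha_1\in[0,p]\cap K^{-1}\Z$, the tuple $(N_1,M_1;\alpha_1,p-\alpha_1,K)$ is admissible. By minimality its polynomial is non-negative at $q=e^{-t}$. The new parameters have the same limits $h,u,\varepsilon$. So \eqref{rj} and \eqref{sj} show that this value, divided by its term with $j=0$, tends to $\Phi(h\lim(\alpha_1-\alpha))$.

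Hence $\Phi\ge0$ on the interval $[-h\lim\alpha,\,h\lim\beta]$, which contains $0$ and has length at least $h$. If $\Phi(0)=0$, this simple zero must be an endpoint. By \eqref{swap} we may assume that it is the left one. Then $tA\to0$ and $\Phi'(0)>0$.
\end{proof}

\begin{prop}\label{prFew}
No sequence of minimal counterexamples has $\lim\kappa>0$.
\end{prop}

\begin{proof}
Put $\tau=t-ix/\sigma$ with $x$ real and fixed. By Lemma~\ref{leGauss} and the choice of $t$, we have $b_N(\tau)e^{m\tau}/(b_N(t)e^{mt})\to e^{-x^2/2}$. Lemma~\ref{leDom} and \eqref{rhat} justify dominated convergence both in $x$ and in $j$. They also show that an index with $\hat r_j\to0$ contributes nothing.

If $\Phi(0)>0$, use (I). By Lemma~\ref{leSlow}, the sum in \eqref{goal} is $\CC(\Phi(0)+o(1))$.

Otherwise we are in case (2) of Lemma~\ref{lePhi}. If $t\ge1/L$, use (II). Then $\mu\to0$, and $(1-e^{\tau A_0j})/\mu\to-j$. Hence $[q^m]H_j/(\CC\mu)\to-js_j$.

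If $t<1/L$, then $\omega KE\le\log(1/r_1)\to0$. So $E=o(L)$, and we use (III), with $\mu\to0$. By \eqref{om} and \eqref{Delta}, $\Delta_j(\tau)\sim(2j-1)\mu$ for $j=0,1$. The same holds for every fixed $j$ if $\kappa$ is bounded, since then $K=o(L)$. If $\kappa\to\infty$, then $\hat r_j\to0$ for $j\ne0,1$. Hence $[q^m]H_j/(\CC\mu)\to-(j-\frac12)s_j$.

In both cases the sum in \eqref{goal} is $\CC\mu(\Phi'(0)+o(1))$, which is positive.
\end{proof}

\section{Many significant terms}\label{seMany}

In this section $\kappa\to0$. We put
$$\Omega=1/\kappa,\qquad\eta=K^{-1/3},\qquad\DD=\{\tau:|\tau-t|\le\eta/T\}.$$
By \eqref{kappa},
\begin{equation}\label{small}
\Omega\lesssim\eta^3T,\qquad K=o(T),\qquad |\tau-t|P\lesssim\eta\kappa\quad(\tau\in\DD).
\end{equation}
Moreover $K\Omega=o(L)$. If $tL\to\infty$, this follows from $K\Omega\le1/t$. Otherwise it follows from $K\Omega\le1/(2K\omega)$. Define
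$$\lambda=\lim2K^2\omega\Omega,\qquad\rho=\lim Kt\Omega,\qquad\tilde\alpha=\lim tA\Omega,\qquad\varepsilon=\lim E/K .$$
Then $1-\lambda=\lim tP\Omega\ge\rho$, because $p\ge1$. If $\rho>0$, then $tL\to\infty$. Expressions with $\rho$ in a denominator are read as limits when $\rho=0$.

\subsection{Interpolating the terms}

The next lemma uses a truncated form of N\"orlund's integral for the indefinite sum~\cite{No}.

\begin{lemma}\label{leU}
There is a function $U(d)$, analytic in $|d|\le L_0/8$ and $\tau\in\DD$, even in $d$, real for real arguments, and vanishing at $d=0$, with the following properties.
\begin{enumerate}
\item $b_{L/2+d}/b_{L/2+d'}=e^{U(d')-U(d)}(1+O(e^{-cL}))$ for $d,d'\in\Z+L/2$ in this range.
\item $K^2\Omega\,U''(K\Omega\zeta)\to\lambda\cosh\rho\zeta$, uniformly for bounded $\zeta$ and $\tau\in\DD$.
\item If $\rho>0$, then $U((i\pi+\xi)/\tau)$ is an even function of $\xi$.
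\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau\in\DD$ and $|z|\le L_0/2$. If $T=L$, then $|\tau(L_0+z)|\le2$. If $T=1/t$, then $\Re\tau(L_0+z)\ge tL_0/3$. In both cases $\omega_\tau(L_0+z)$ is analytic and $O(1/L)$. Put $\hat f(y)=\int_0^yf_\tau$ and
$$U(d)=\frac\pi2\int_{-L_0/4}^{L_0/4}\frac{\hat f(d+iy)-\hat f(iy)}{\cosh^2\pi y}\,dy .$$
Integrate $\pi^2\hat f(d+z)/\sin^2\pi z$ around the rectangle $|\Re z|\le\frac12$, $|\Im z|\le L_0/4$. This gives $U(d+\frac12)-U(d-\frac12)=f_\tau(d)+O(e^{-cL})$, and (1) follows from \eqref{step}.

Next, $U''(d)$ is the integral of $\omega_\tau(L_0+d+iy)+\omega_\tau(L_0-d-iy)$ against $\frac\pi2\cosh^{-2}\pi y$, a weight of total mass $1+o(1)$. Suppose $tL_0\le10\log K$. Then $|\tau-t|L\to0$. So $\omega_\tau(L_0+K\Omega\zeta+iy)/\omega$ is bounded, and it tends to $e^{-\rho\zeta}$ for fixed $y$. This gives (2). If $tL_0>10\log K$, then $|\omega_\tau(L_0+z)|\lesssim tK^{-3}$. Since $Kt\Omega\le1$, both $\lambda$ and the limit in (2) are zero.

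If $\rho>0$, then $\hat f(y)=\sum_{l\ge1}2e^{-l\tau L_0}(\cosh l\tau y-1)/(l^2\tau)$. So $U(d)$ is a series in the functions $\cosh l\tau d$, which proves (3).
\end{proof}

Write $v=j-\frac12$. For $v=O(\Omega)$ and $\tau\in\DD$, the lemma gives
\begin{equation}\label{Fj}
F_j=b_N\,Z\,e^{-V(v)}W(v)\bigl(1+O(e^{-cL})\bigr),
\end{equation}
where $Z=\exp(\tau(P/8-A/2)+U(d_0))\to1$ and
$$V(v)=\tfrac12\tau Pv^2+U(Kv),\qquad W(v)=\exp\bigl(-\tau Av-U(Kv+\tfrac E2)+U(Kv)\bigr).$$
The function $V$ is even. For $v=\Omega\zeta$ we have, uniformly for bounded $\zeta$ and $\tau\in\DD$,
\begin{align*}
\frac{V(v)-i\pi v}{\Omega}&\to w(\zeta):=(1-\lambda)\frac{\zeta^2}2+\lambda\frac{\cosh\rho\zeta-1}{\rho^2}-i\pi\zeta,\\
W(v)&\to W_\infty(\zeta):=\exp\Bigl(-\tilde\alpha\zeta-\frac{\varepsilon\lambda}2\,\frac{\sinh\rho\zeta}\rho\Bigr).
\end{align*}

\subsection{Locating the saddle point}

The point $iy$ is a critical point of $w$ if and only if
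$$k_0(y):=(1-\lambda)y+\lambda\frac{\sin\rho y}\rho=\pi .$$
Let $y_*$ be the least positive solution, and put $w_*=w(iy_*)$. If $\rho>0$, then $k_0(\pi/\rho)\ge\pi$. So $y_*$ exists and $\rho y_*\le\pi$. On $[0,\pi/\rho]$ the function $k_0$ is strictly concave, or else linear and increasing. Hence $w''(iy_*)=k_0'(y_*)>0$, with a single exception:
\begin{equation}\label{deg}
\lambda=\rho=\tfrac12,\qquad y_*=2\pi,\qquad p\to1 .
\end{equation}
We call this the {\it degenerate case}. There $w(2\pi i+2\xi)=w_*-\xi^4/12+O(\xi^6)$.

\begin{lemma}\label{lePath}
Let $0<x_1<R$ and $0<y_1\le y_*$. There is a path from $x_1+iy_1$ to $R$ on which $\Re w\ge\min\bigl(\Re w(x_1+iy_1),R^2/2\bigr)$. It stays away from the real axis, except for a final vertical segment.
\end{lemma}

\begin{proof}
We have $\partial_y\Re w(x+iy)=\pi-k_x(y)$, where
$$k_x(y)=(1-\lambda)y+\lambda\cosh(\rho x)\frac{\sin\rho y}\rho .$$
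This function is concave on $[0,y_*]$, with $k_x(0)=0$ and $k_x(y_*)\ge\pi$. So on $[0,y_*]$ the function $\Re w(x+iy)$ increases up to a unique maximum point $y(x)>0$ and then decreases. The function $y(x)$ is continuous and monotone. From $k_x'(y(x))\ge0$ we get $\lambda\cos\rho y(x)\ge-(1-\lambda)/\cosh\rho x$. Therefore the maximal value has the derivative
$$(1-\lambda)x+\lambda\frac{\sinh\rho x}\rho\cos\rho y(x)\ge(1-\lambda)\Bigl(x-\frac{\tanh\rho x}\rho\Bigr)\ge0 .$$
Go vertically to $x_1+iy(x_1)$, follow the curve to $R+iy(R)$, and descend to $R$. On the last segment $\Re w\ge\Re w(R)\ge R^2/2$.
\end{proof}

\subsection{The amplitude}

We have $W_\infty(\pm iy_*)=e^{\mp i\gamma}$, where
$$\gamma=\tilde\alpha y_*+\frac{\varepsilon\lambda}2\,\frac{\sin\rho y_*}\rho\ge0 .$$
The symmetry \eqref{swap} replaces $\tilde\alpha$ by $1-\lambda-\tilde\alpha$ and $\varepsilon$ by $2-\varepsilon$, hence $\gamma$ by $\pi-\gamma$. So we may assume $0\le\gamma\le\pi/2$.

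If $\gamma>0$ we use (I), and we put $\mu'=1$. If $\gamma=0$ we use (II) or (III), according as $t\ge1/L$ or $t<1/L$, and we put $\mu'=\mu\Omega$. Let $\widetilde W(v)=W(v)(1-e^{\tau A_0(v+1/2)})$ in case (II), and $\widetilde W=W$ otherwise. Finally let
$$\Am(v)=\frac{\widetilde W(-v)-\widetilde W(v)}{2i}.$$

\begin{lemma}\label{leAmp}
Uniformly for bounded $\zeta$ and $\tau\in\DD$, the quotient $\Am(\Omega\zeta)/\mu'$ converges to an entire function $\Am_\infty(\zeta)$ with $\Am_\infty(iy_*)>0$.
\end{lemma}

\begin{proof}
In case (I), $\Am_\infty(iy_*)=\sin\gamma$.

In case (II), $\tilde\alpha=0$, so $\mu'\to0$ and $\widetilde W(\Omega\zeta)/\mu'\to-\zeta W_\infty(\zeta)$. Thus $\Am_\infty(iy_*)=y_*\cos\gamma=y_*$.

In case (III), $\rho=0$, and $\lambda>0$ because $tP\lesssim K^2\omega$. So $\gamma=0$ forces $\tilde\alpha=\varepsilon=0$. Hence $W_\infty=1$ and $\mu'\sim\Lambda_+\Omega\to0$. By Lemma~\ref{leU}(2), $U'(d)=2\omega d+o(\omega K\Omega)$ for $d=O(K\Omega)$. Also $|\tau-t|A\le\eta KE/L=o(\Lambda_+)$. Therefore
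$$\log\frac{W(-v)}{W(v)}=2\tau Av+U(Kv+\tfrac E2)-U(Kv-\tfrac E2)=2\Lambda_+\Omega\,(\zeta+o(1)),$$
and $\Am_\infty(\zeta)=\zeta/i$.
\end{proof}

\subsection{Bounding the tails}

Fix $R>1$ with $R^2/3>w_*+1$, and let $J=\lfloor R\Omega\rfloor$. We call a quantity {\it negligible} if it is $O(\CC\mu'e^{-\Omega(w_*+c)})$ for some $c>0$.

By Lemma~\ref{leDom}, \eqref{rhat} and $\Omega=o(T)$, the terms of \eqref{goal} with $|j-\frac12|>J$ have a negligible sum. In the other terms, the range $|\theta|>\eta/(2T)$ is negligible. Indeed, the integrand there gains a factor $e^{-c\eta^2T}$. By \eqref{small}, $\eta^2T/\Omega\to\infty$ and $\eta^2T\ge T^{1/3}$. The errors in \eqref{Fj} are negligible too.

The residue of $\pi/\cos\pi v$ at $v=j-\frac12$ is $(-1)^j$. Apply the residue theorem to the remaining sum, and fold the lower half of the contour onto the upper half by $v\mapsto-v$. Up to a negligible error, the sum in \eqref{goal} becomes
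\begin{equation}\label{double}
\frac1{2\pi}\int_{|\theta|\le\eta/(2T)}b_N(\tau)e^{m\tau}Z\int_\Gamma\frac{e^{-V(v)}\Am(v)}{\cos\pi v}\,dv\,d\theta,\qquad\tau=t-i\theta .
\end{equation}
Here $\Gamma$ is any path from $-J$ to $J$ in the upper half-plane with $v=O(\Omega)$. It may depend on $\tau$.

Put $\Omega_\tau=1/(2K\tau)$ in the degenerate case, and $\Omega_\tau=\Omega$ otherwise. Then $\Omega_\tau\sim\Omega$ on $\DD$. We shall choose a point $\zeta_0\to iy_*$ on the imaginary axis, independent of $\tau$. The {\it peak part} of $\Gamma$ is $v=\Omega_\tau\zeta$, where $\zeta$ runs from $\zeta_0+r_*e^{-5\pi i/6}$ straight to $\zeta_0$ and then straight to $\zeta_0+r_*e^{-\pi i/6}$. The constant $r_*>0$ is small and fixed.

By the local expansion of $w$, we have $\Re w>w_*$ at the limits of the two endpoints. We complete $\Gamma$ by $\Omega$ times the path of Lemma~\ref{lePath} and its mirror image, with adjustments of size $o(\Omega)$ at the ends. On this {\it tail part}, $\Re w\ge w_*+c$. Also $|\cos\pi v|\gtrsim e^{\pi\Im v}$ there, since either $\Im v\gtrsim\Omega$ or $\Re v=\pm J$. By Lemmas~\ref{leGauss} and~\ref{leAmp}, the tail part is negligible.

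\subsection{Evaluating the peak}

On the peak part we integrate over $\theta$ first.

\begin{lemma}\label{leTau}
Let $\varphi$ and $g$ be analytic on $\DD$, with $\varphi=O(1)$ and $g\to g_\infty$ uniformly, where $g_\infty$ is a constant. The function $\log b_N(\tau)+m\tau-\Omega\varphi(\tau)$ has exactly one critical point with $|\tau-t|\le\eta/(2T)$. Write its critical value as $\log b_N(t)+mt-\Omega\varphi^*$. Then $\varphi^*=\varphi(t)+O(\eta)$, and
$$\frac1{2\pi}\int_{|\theta|\le\eta/(2T)}b_N(\tau)e^{m\tau-\Omega\varphi(\tau)}g(\tau)\,d\theta=\CC\,e^{-\Omega\varphi^*}(g_\infty+o(1)).$$
All this holds uniformly in bounded families. The number $\varphi^*$ is real if $\varphi$ is real on the real axis, and it is analytic in any parameter in which $\varphi$ is analytic.
\end{lemma}

\begin{proof}
Put $x=T(\tau-t)$, and write the function as $\log b_N(t)+mt+T\Psi(x)$. By Lemma~\ref{leGauss},
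$$\Psi(x)=\tfrac12\sigma_0x^2+O(x^3)-(\Omega/T)\varphi,\qquad\sigma_0=\sigma^2/T^3\asymp1 .$$
By \eqref{small} and Cauchy's estimates, $\Psi'(0)=O(\Omega/(T\eta))=O(\eta^2)$, and $\Psi''=\sigma_0+O(\eta)$ for $|x|\le3\eta/4$. So there is a unique critical point $x_*=O(\eta^2)$, and
$$\Psi(x_*)=\Psi(0)+O\bigl((\Omega/(T\eta))^2\bigr)=-(\Omega/T)\bigl(\varphi(t)+O(\eta)\bigr).$$
Move the path to the vertical line through $x_*$. On the connecting segments $\Re(\Psi-\Psi(x_*))\le-c\eta^2$. On the line, $\Psi(x_*+iy)-\Psi(x_*)=-\frac12(\sigma_0+O(\eta))y^2$. Since $\eta^2T\ge T^{1/3}$, dominated convergence gives the formula. The last two claims follow from the uniqueness of $x_*$.
\end{proof}

Apply the lemma to $\varphi=(V(v)-i\pi v)/\Omega$ with $v=\Omega_\tau\zeta$, and write $S(\zeta)=\varphi^*$. The function $S$ is analytic in a fixed neighbourhood of $iy_*$. It is real on the imaginary axis and tends to $w$ uniformly. On the peak part $1/\cos\pi v=2e^{i\pi v}(1+o(1))$. So the peak part of \eqref{double} equals
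\begin{equation}\label{peak}
2\,\CC\mu'\Omega\int e^{-\Omega S(\zeta)}\bigl(\Am_\infty(\zeta)+o(1)\bigr)\,d\zeta .
\end{equation}

\begin{lemma}\label{leLocal}
There is a point $\zeta_0\to iy_*$ on the imaginary axis with the following property. Outside the degenerate case,
$$S(\zeta_0+x)=S(\zeta_0)+c_2x^2+O(x^3),\qquad c_2\asymp1,\ c_2>0 .$$
In the degenerate case,
$$S(\zeta_0+x)=S(\zeta_0)+c_2x^2+ic_3x^3-c_4x^4+O(x^5),\qquad c_2,c_3\ge0,\ \lim c_4>0 .$$
\end{lemma}

\begin{proof}
The first case follows from $w''(iy_*)>0$ and the reality of $S$ on the imaginary axis. In the case \eqref{deg}, put $\zeta=2\pi i+2\xi$, so that $Kv=(i\pi+\xi)/\tau$. Then
$$\varphi=\frac\kappa{K\tau}\Bigl(\frac{p\xi^2}2+\pi z+\pi^2-\frac{p\pi^2}2\Bigr)+\kappa\,U\Bigl(\frac{i\pi+\xi}\tau\Bigr),\qquad z=(p-1)i\xi .$$
Regard $z$ as an independent variable. Then $\varphi$ is even in $\xi$ by Lemma~\ref{leU}(3), and it tends to $\xi^2-2\cosh\xi+2\pi z+\text{const}$. By Lemma~\ref{leTau}, $\varphi^*$ has both properties too. Now set $\xi=-iy$ and $z=(p-1)y$. We obtain
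$$g(y):=S(2\pi i-2iy)=g_0(y)+(p-1)\,y\,g_1(y),$$
where $g_0$ is even, $g_0\to\text{const}-y^2-2\cos y$ and $g_1\to2\pi$, uniformly in a complex neighbourhood of $0$.

Since $p\ge1$, we have $g'(0)\ge0$. Also $g'(y)\to2(\sin y-y)$, which is negative for $y>0$. Let $y_0$ be the largest zero of $g'$ in a small fixed interval $[0,y_1]$. Then $y_0\to0$ and $g''(y_0)\le0$. The equation $g'(y_0)=0$ gives
$$(p-1)(2\pi+o(1))=-g_0'(y_0)=o(y_0).$$
As $g_0'''$ is odd and $g_0''''(0)\to-2$, it follows that
$$g'''(y_0)=g_0'''(y_0)+o(p-1)=-(2+o(1))\,y_0\le0,\qquad g''''(y_0)\to-2 .$$
Take $\zeta_0=2\pi i-2iy_0$ and expand $S(\zeta_0+x)=g(y_0+ix/2)$.
\end{proof}

\begin{prop}\label{prMany}
No sequence of minimal counterexamples has $\kappa\to0$.
\end{prop}

\begin{proof}
Outside the degenerate case put $c_3=c_4=0$. Define $\ell>0$ by $\Omega(c_2\ell^2+c_3\ell^3+c_4\ell^4)=1$. Then $\ell\to0$ and $\ell\gtrsim\Omega^{-1/2}$. On the two segments, with $r=|x|$,
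$$\Re(c_2x^2+ic_3x^3-c_4x^4)=\tfrac12c_2r^2+c_3r^3+\tfrac12c_4r^4 .$$
If $r_*$ is small, the remainder in Lemma~\ref{leLocal} is at most half of this in modulus. So we may substitute $\zeta=\zeta_0+\ell x$ in \eqref{peak} and use dominated convergence. The result is
$$2\,\CC\mu'\Omega\,\ell\,e^{-\Omega S(\zeta_0)}\bigl(\Am_\infty(iy_*)\,I+o(1)\bigr),$$
where $I$ is the integral of Lemma~\ref{leCusp} with the coefficients $\lim\Omega c_l\ell^l$, $l=2,3,4$. Both $I$ and $\Am_\infty(iy_*)$ are positive. Since $S(\zeta_0)\to w_*$, this term dominates all negligible quantities. Hence \eqref{goal} holds.
\end{proof}

\section{Completion of the proofs}\label{seMain}

\begin{theorem}\label{thBr}
There is an absolute constant $K_0$ such that Conjecture~\ref{cjBr} is true for all $K\ge K_0$.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of minimal counterexamples with $K\to\infty$. Along a subsequence, $\kappa$ has a limit in $[0,\infty]$. This contradicts Proposition~\ref{prFew} or Proposition~\ref{prMany}.
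\end{proof}

For the remaining moduli we use the product form. We return to the notation of Conjecture~\ref{cjIKS}.

\begin{theorem}\label{thPow}
Fix $K$, $a$ and a positive integer $\delta$. For each $m$ define $j$ by $m\equiv aj\pmod K$ and $|j|<K/2$.
\begin{enumerate}
\item If $\delta(K-2a)<K$, there is an $m_0$ such that $(-1)^j[q^m]R_n^\delta(q)>0$ for all $n$ and all $m$ with $m_0\le m\le\delta Kn^2-m_0$.
\item If $\delta(K-2a)>K$, then for every large $n$ there is an $m$ with $(-1)^j[q^m]R_n^\delta(q)<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof, constants may depend on $K$ and $\delta$. Since $R_n$ is palindromic of degree $Kn^2$, we may assume $m\le\delta Kn^2/2$. Put $x=a/K$, $z_l=e^{-\tau(l+1/2)}$ and
\begin{align*}
\Pi_\chi(\tau)&=\prod_{l=0}^{n-1}(1+e^{i\chi-\tau(l+x)})(1+e^{-i\chi-\tau(l+1-x)}),\\
Y(\tau)&=\prod_{l=0}^{n-1}\bigl(1+2z_l\cos\tfrac\pi K+z_l^2\bigr).
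\end{align*}
Cut the circle $|q|=e^{-t/K}$ into $K$ arcs centred at the $K$-th roots of unity. Cauchy's formula gives
\begin{equation}\label{arcs}
(-1)^j[q^m]R_n^\delta=\frac1{2\pi K}\sum_\chi e^{-ij\chi}\int_{-\pi}^\pi\Pi_\chi(\tau)^\delta e^{m\tau/K}\,d\theta,\qquad\tau=t-i\theta,
\end{equation}
where $\chi$ runs over the odd multiples of $\pi/K$ in $(-\pi,\pi]$. Choose $t\ge0$ with $-\delta Y'(t)/Y(t)=m/K$, and let $T=\min(n,1/t)$. We have $m\lesssim1+T^2$, so $T\to\infty$ as $m\to\infty$, uniformly in $n$.

\smallskip
{\it The tails.} Let $u_l=|z_l|$ and $g_l=u_l/(1+u_l^2)\le\frac12$. The $g_l$ are non-increasing, and $\sum g_l\asymp T$. Since $\cos\frac\pi K\ge\frac12$,
\begin{equation}\label{Y}
\log Y(t)\ge\sum_l\log(1+u_l^2)+\tfrac34\sum_lg_l .
\end{equation}
We use the inequality
$$\log|1+ue^{i\vartheta}|\le\tfrac12\log(1+u^2)+\frac{u\cos\vartheta}{1+u^2}.$$
With summation by parts it gives $\log|\Pi_\chi|\le\sum\log(1+u_l^2)+O(1/|\theta|)$. By \eqref{Y}, $|\Pi_\chi|\le Y(t)e^{-cT}$ for $|\theta|\ge C/T$, if $C$ is large.

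Now let $|\theta|\le C/T$. For $\chi=\pi$ the same inequality gives
$$\log|\Pi_\pi|\le\sum_l\log(1+u_l^2)-2\sum_lg_l\cos(l+\tfrac12)\theta+O(1).$$
For small $\theta$ we have $\sum_{l<k}\cos(l+\frac12)\theta=\sin k\theta/(2\sin\frac\theta2)\ge-k/4$. So the middle term is at most $\frac12\sum g_l$, and $|\Pi_\pi|\lesssim Y(t)e^{-cT}$.

For $\chi\ne\pi$, the $l$-th pair of factors is $1+2z_l\cos\chi+z_l^2+O(u_l/T)$. If $\chi\ne\pm\pi/K$, then $|\cos\chi|<\cos\frac\pi K$, and again $|\Pi_\chi|\lesssim Y(t)e^{-cT}$. If $\chi=\pm\pi/K$, we have
$$|1+2z_l\cos\chi+z_l^2|\le1+2u_l\cos\chi+u_l^2-cu_l\bigl(1-\cos(l+\tfrac12)\theta\bigr).$$
Hence $|\Pi_{\pm\pi/K}|\lesssim Y(t)\exp(-c\min(\theta^2T^3,T))$.

\smallskip
{\it The peaks.} On a disc $|\tau-t|\le c/T$, the factors of $Y$ and $\Pi_{\pm\pi/K}$ stay away from zero. There $\log Y(\tau)-\log Y(t)=O(T)$ and $\log(\Pi_{\pm\pi/K}/Y)=O(1)$. Also $(\log Y)''(t)\asymp\sum(l+\frac12)^2u_l\asymp T^3$. Expand each factor of $\Pi_{\pm\pi/K}(t)$ to first order about $l+\frac12$, and replace the resulting sum by an integral. This gives
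$$\frac{\Pi_{\pm\pi/K}(t)}{Y(t)}=e^{\pm i\phi}+o(1),\qquad\phi=(1-2x)\Bigl(\frac\pi{2K}-\arg\bigl(1+e^{i\pi/K-nt}\bigr)\Bigr).$$
By Cauchy's estimates, the quotient changes by $o(1)$ for $\theta=O(T^{-3/2})$. By dominated convergence, \eqref{arcs} is therefore a positive multiple of
$$\cos(\delta\phi-j\pi/K)+o(1)\qquad(m\to\infty).$$

As $nt$ runs over $[0,\infty)$, the phase $\phi$ runs over $[0,(1-2x)\pi/(2K))$. Moreover $|j|\pi/K\le\pi/2-\pi/(2K)$. If $\delta(1-2x)<1$, the cosine is bounded below by a positive constant. This proves (1).

If $\delta(1-2x)>1$, fix a value of $nt$ for which $\pi/(2K)<\delta\phi<\pi/K$. Take $j=-(K-1)/2$, and take the $m\equiv aj\pmod K$ nearest to the corresponding value of $-\delta KY'/Y$. This changes $nt$ by $o(1)$, and the cosine is negative. This proves (2).
\end{proof}

\begin{theorem}\label{thIKS}
Conjecture~\ref{cjIKS} is true for all $K\ge K_0$. It fails for at most finitely many triples $(K,a,n)$.
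\end{theorem}

\begin{proof}
The $q$-binomial theorem gives $R_n(q)=\sum_j(-1)^jq^{K\binom j2+aj}\qb{2n}{n+j}_{q^K}$. Sorting the terms by $j$ modulo $K$, we get
$$R_n(q)=\sum_{|j|<K/2,\ |j|\le n}(-1)^jq^{K\binom j2+aj}\,G(n-j,n+j;\alpha_j,K-\alpha_j,K;q^K),$$
where $\alpha_j=\frac{K-1}2+j+\frac aK$. Here $\alpha'=\frac{K+1}2+j-\frac aK$ and $\beta'=K-\alpha'$. Both $\alpha_j$ and $\alpha'$ lie in $(0,K)$, so the parameters are admissible. Theorem~\ref{thBr} gives the first claim.

Finitely many pairs $(K,a)$ remain. For each of them, Theorem~\ref{thPow}(1) with $\delta=1$ covers all coefficients except the first and last $m_0$. For large $n$, the first $m_0$ coefficients are those of $R_\infty$, and they have the predicted signs by \eqref{Ginf}. The last $m_0$ follow by palindromicity.
\end{proof}

\section{Discussion and outlook}\label{seDisc}

(1) {\sc The constant $K_0$.} Our argument passes to limits, and so it gives no value for $K_0$. Explicit versions of our estimates would reduce Conjecture~\ref{cjIKS} to a finite computation.

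\medskip
(2) {\sc What is missing for Bressoud's conjecture?} Only finitely many $K$ remain, but each comes with infinitely many pairs $(N,M)$. The size of $K$ enters through \eqref{small}. The alternating sum loses only a factor $e^{-O(T/K)}$ against its largest term, so termwise bounds suffice outside the small disc $\DD$. For fixed $K$ the loss is $e^{-cT}$, and the cancellation must be controlled on a whole arc of length $\asymp1/T$. We could do this only for the products of Theorem~\ref{thPow}.

\medskip
(3) {\sc The critical exponent.} Theorem~\ref{thPow} leaves out the case $\delta(K-2a)=K$. Since $K$ is odd and coprime to $a$, this forces $K-2a=1$ and $\delta=K$. The polynomials $(q^{(K-1)/2};q^K)_n^K\,(q^{(K+1)/2};q^K)_n^K$ are thus the analogues of the cube of the Borwein polynomial. For them the main term vanishes as $nt\to\infty$, as it does in \cite{WK,Ma} for $K=3$.

\appendix
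\section{Auxiliary results}

\subsection{Simple zeros of a deformed theta function}

The interlacing argument below is standard in the theory of operators that preserve the mesh of a real-rooted polynomial; see \cite{KSV,La}.

\begin{lemma}\label{leMesh}
Let $h>0$, $p\ge1$ and $u_\pm\ge0$. Then all real zeros of
$$\sum_{j\in\Z}(-1)^j\exp\Bigl(-hp\binom j2-u_+e^{hj}-u_-e^{-hj}-jx\Bigr)$$
are simple.
\end{lemma}

\begin{proof}
Call $f(x)=\sum_{|j|\le l}(-1)^ja_je^{-jx}$ {\it separated} if all $a_j>0$ and $f$ has $2l$ real zeros $x_1<\dots<x_{2l}$ whose gaps exceed $h$. For $0<\vartheta<e^{-hl}$, multiplying $a_j$ by $1-\vartheta e^{hj}$ turns $f$ into $\tilde f(x)=f(x)-\vartheta f(x-h)$.

For $k\ge2$, the value $\tilde f(x_{k-1}+h)$ has the sign that $f$ takes on $(x_{k-1},x_k)$, and $\tilde f(x_k)$ has the opposite sign. Similarly, $\tilde f$ has the sign of $f$ near $-\infty$, and the opposite sign at $x_1$. So $\tilde f$ has a zero in $(-\infty,x_1)$ and in each interval $(x_{k-1}+h,x_k)$, and it is separated. By symmetry, the same holds for the multiplier $1-\vartheta e^{-hj}$.

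Start from the separated function
$$(e^{-x};Q)_l\,(Qe^x;Q)_l=\sum_{|j|\le l}(-1)^jQ^{\binom j2}\qb{2l}{l+j}_Qe^{-jx},\qquad Q=e^{-h(p+1/l)} .$$
Apply the multiplier $(1-u_+e^{hj}/k)^k(1-u_-e^{-hj}/k)^k$, with $k=k(l)\ge l$ large. As $l\to\infty$, the results converge, locally uniformly in the complex plane, to a positive multiple of the given function. Each of them has at most one zero in a small disc about any real point. Hurwitz's theorem finishes the proof.
\end{proof}

\subsection{A positive cusp integral}

\begin{lemma}\label{leCusp}
Let $c_2,c_3,c_4\ge0$, not all zero, and let $f(x)=c_2x^2+ic_3x^3-c_4x^4$. Let $I=\int e^{-f(x)}dx$, taken along the rays from $\infty\,e^{-5\pi i/6}$ to $0$ and from $0$ to $\infty\,e^{-\pi i/6}$. Then $I$ is real, and
$$I\ge\sqrt2\int_0^\infty e^{-c_2r^2-c_3r^3-c_4r^4}\,dr>0 .$$
\end{lemma}

\begin{proof}
By continuity we may assume that all three coefficients are positive. Since $f(-\bar x)=\overline{f(x)}$, $I$ is twice the real part of the integral over the right ray. For $x=re^{-i\vartheta}$,
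$$\frac{\Im f(x)}{r^2\sin2\vartheta}=-c_2+c_3r\,\frac{\cos3\vartheta}{\sin2\vartheta}+2c_4r^2\cos2\vartheta .$$
On $0<\vartheta\le\pi/4$ the right-hand side has a negative derivative, and it falls from $+\infty$ to a negative value. So it has a unique zero $\vartheta(r)$, and $\vartheta(r)\to\pi/4$ as $r\to\infty$.

On the curve $x=re^{-i\vartheta(r)}$, the function $f$ is real and $f'\ne0$. Hence $f$ increases along it from $0$ to $\infty$. Deform the right ray to this curve and integrate by parts. Since $\Re x\ge r/\sqrt2$ there,
$$I=2\int\Re x\;d(-e^{-f})\ge\sqrt2\int r\;d(-e^{-f})=\sqrt2\int_0^\infty e^{-f}\,dr .$$
Finally, $f\le c_2r^2+c_3r^3+c_4r^4$ on the curve.
\end{proof}

\end{document}
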